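\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.7in,top=1.06in,bottom=1.06in]{geometry}
\usepackage{etoolbox}
\usepackage[hidelinks]{hyperref}

\patchcmd{\thebibliography}{\section*{\refname}}{\section{\refname}}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\atmost}[2]{\binom{[#1]}{\le #2}}
\numberwithin{equation}{section}

\title{A short proof of the complete intersection theorem\\
for sets of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(1\le t\le k\le n\) and \(2k<n+t\). Gu and Wu recently determined
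the maximum size of a \(t\)-intersecting family of subsets of \([n]\)
with at most \(k\) elements each, confirming a conjecture of Ahlswede,
Bey, Engel and Khachatrian. We give a short proof of their theorem.
The points of the ground set are removed one at a time, and the losses
are bounded by a telescoping sum. The only result we quote is the basic
property of shifts.
\end{abstract}

\noindent\textbf{Keywords.} Intersecting families, Truncated Boolean
lattice, Shift, Generating sets.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05D05.

\section{Introduction}

Let \([n]=\{1,\ldots,n\}\). Call \(\calF\subseteq2^{[n]}\)
\emph{\(t\)-intersecting} if any two of its members, distinct or not,
have at least \(t\) common points. The subsets of \([n]\) with exactly
\(k\) points form \(\binom{[n]}k\), and those with at most \(k\) points
form \(\atmost nk\). Put \(R=\lfloor(n-t)/2\rfloor\). The basic examples
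of \(t\)-intersecting families are
\[
 \calS_q=\{A\subseteq[n]:|A\cap[t+2q]|\ge t+q\}
 \qquad(0\le q\le R),
\]
and we write \(\calS_q^{\le k}=\calS_q\cap\atmost nk\) and
\(f(q)=|\calS_q^{\le k}|\).

Erd\H{o}s, Ko and Rado~\cite{EKR61} showed that
\(\calS_0\cap\binom{[n]}k\) is a largest \(t\)-intersecting family of
\(k\)-sets once \(n\) is large. The exact range of \(n\) was found by
Frankl~\cite{Frankl78} for \(t\ge15\) and by Wilson~\cite{Wilson84} in
general. Ahlswede and Khachatrian then solved the uniform problem for
all parameters. We state the nontrivial range.

\begin{theorem}[Ahlswede--Khachatrian,~\cite{AK97}]\label{thm:AK}
Let \(1\le t\le k\le n\) and \(2k<n+t\). One of the families
\(\calS_q\cap\binom{[n]}k\), \(0\le q\le R\), has maximum size among the
\(t\)-intersecting subfamilies of \(\binom{[n]}k\).
\end{theorem}

When the sizes of the sets are unrestricted, Katona~\cite{Katona64}
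showed that \(\calS_R\) is optimal. Ahlswede, Bey, Engel and
Khachatrian~\cite{ABEK02} conjectured that Theorem~\ref{thm:AK} carries
over to \(\atmost nk\), and established several cases. Gu and Wu proved
the conjecture in full.

\begin{theorem}[Gu--Wu,~\cite{GW26}]\label{thm:main}
Let \(1\le t\le k\le n\) and \(2k<n+t\). Every \(t\)-intersecting
family \(\calF\subseteq\atmost nk\) satisfies
\[
 |\calF|\le\max_{0\le q\le R}|\calS_q^{\le k}|,
\]
and one of the families \(\calS_q^{\le k}\) attains the bound.
\end{theorem}

The proof in~\cite{GW26} has two stages. Let \(r\) be the first index at
which \(f\) is largest. The generating set method, quoted
from~\cite{BE00,ABEK02}, yields an optimal family determined by the
points of \([t+2r]\). The pushing--pulling method of~\cite{AK99},
together with a convexity inequality for sums of binomial coefficients,
then shows that this family is symmetric in those points. Filmus's
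proof of the product measure analogue~\cite{Filmus17} has the same two
stages.

We prove Theorem~\ref{thm:main} without the second stage. Let \(M(m)\)
be the largest size of a subfamily of \(\atmost nk\) in which any two
members share at least \(t\) points of \([m]\). The generating set
method passes from \([m]\) to \([m-1]\), and the proofs just mentioned
use this step only where it loses nothing. Our one new observation is
that the step is also useful where it does lose. It loses nothing when
\(m-t\) is odd, and when \(m=t+2q\) it loses no more than it would for
\(\calS_q\) itself:
\[
 M(m)-M(m-1)\le\max\{0,\,f(q)-f(q-1)\}.
\]
Since \(M(t)=f(0)\) and \(f\) is unimodal, these bounds add up to
\(M(n)\le\max f\). The case \(t=1\) needs no separate treatment.
Theorem~\ref{thm:AK} is not used, and a small change in the argument
proves it as well.

\begin{example}
For \((n,k,t)=(9,5,3)\), the values of \(f\) are \(22,26,21,0\).
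We start from \(M(3)=22\). The step to \(m=5\) adds at most \(4\), and
no other step adds anything. Hence \(M(9)=26\).
\end{example}

\section{Preliminaries}

From now on \(1\le t\le k\le n\) and \(2k<n+t\).

\subsection{Shifts}

A family \(\calH\subseteq2^{[m]}\) is \emph{shifted} if it is closed
under replacing a point of a member by a smaller point outside that
member. We use the following classical fact.

\begin{lemma}[{\cite{EKR61,Frankl87}}]\label{lem:shift}
For every \(t\)-intersecting family in \(2^{[m]}\) there is a shifted
\(t\)-intersecting family in \(2^{[m]}\) with the same number of
members of each size.
\end{lemma}

\subsection{Generating sets}

The generating set method is due to Ahlswede and
Khachatrian~\cite{AK97}. Weighted versions appear in the work of Bey
and Engel~\cite{BE00} and of Filmus~\cite{Filmus17}. We need only its
basic step, which can be stated without mentioning generators.

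Let \(t\le m\le n\). An \(s\)-subset \(A\) of \([m]\) has
\[
 w_m(s)=\sum_{0\le j\le k-s}\binom{n-m}{j}
\]
\emph{extensions}, that is, sets \(F\in\atmost nk\) with
\(F\cap[m]=A\). Clearly \(w_m\) is nonnegative and nonincreasing, and
Pascal's rule gives
\begin{equation}\label{eq:pascal}
 w_{m-1}(s)=w_m(s)+w_m(s+1)\qquad(t<m\le n).
\end{equation}
Put \(w_m(\calH)=\sum_{A\in\calH}w_m(|A|)\) and
\[
 M(m)=\max\{w_m(\calH):\calH\subseteq2^{[m]}
                      \text{ is \(t\)-intersecting}\}.
\]
This is the quantity described in the introduction. The only nonempty
\(t\)-intersecting family on \([t]\) is \(\{[t]\}\), so \(M(t)=f(0)\).
Also \(w_n(s)\) is \(1\) for \(s\le k\) and \(0\) otherwise, so
\(M(n)\) is the maximum size of a \(t\)-intersecting subfamily of
\(\atmost nk\).

For \(\calH\subseteq2^{[m]}\), define two disjoint families on \([m-1]\):
\[
 \calH_0=\{A\in\calH:m\notin A\},\qquad
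 \calD=\{A\subseteq[m-1]:A\notin\calH,\ A\cup\{m\}\in\calH\}.
\]
The next lemma is essentially from~\cite{AK97}.

\begin{lemma}\label{lem:conflict}
Let \(\calH\subseteq2^{[m]}\) be shifted and \(t\)-intersecting, where
\(m>t\). If \(A,A'\in\calH_0\cup\calD\), possibly equal, satisfy
\(|A\cap A'|<t\), then
\[
 A,A'\in\calD,\qquad A\cup A'=[m-1],\qquad |A|+|A'|=m+t-2.
\]
\end{lemma}

\begin{proof}
One of \(A'\) and \(A'\cup\{m\}\) lies in \(\calH\), and both meet \(A\)
in fewer than \(t\) points. So \(A\notin\calH\), that is,
\(A\in\calD\). Likewise \(A'\in\calD\). Thus \(A\cup\{m\}\) and
\(A'\cup\{m\}\) lie in \(\calH\), which forces \(|A\cap A'|=t-1\).
If some \(x\in[m-1]\) were outside \(A\cup A'\), then \(A\cup\{x\}\)
would lie in the shifted family \(\calH\) and would meet
\(A'\cup\{m\}\) in only \(t-1\) points. Hence \(A\cup A'=[m-1]\), and
\(|A|+|A'|=(m-1)+(t-1)\).
\end{proof}

\subsection{Counting and comparing extensions}

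The difference formula and the unimodality below go back
to~\cite{ABEK02}. We prove both.

Let \(1\le q\le R\) and \(m=t+2q\). A set lies in
\(\calS_q\setminus\calS_{q-1}\) exactly when it has \(t+q-2\) points in
\([m-2]\) and contains both \(m-1\) and \(m\). It lies in
\(\calS_{q-1}\setminus\calS_q\) exactly when it has \(t+q-1\) points in
\([m-2]\) and contains neither. Therefore
\begin{equation}\label{eq:difference}
\begin{aligned}
 f(q)-f(q-1)
 &=\binom{m-2}{t+q-2}w_m(t+q)-\binom{m-2}{t+q-1}w_m(t+q-1)\\
 &=\binom{m-1}{t+q-1}\,\delta_q,
\end{aligned}
\end{equation}
where
\[
 \delta_q=\frac{(t+q-1)\,w_m(t+q)-q\,w_m(t+q-1)}{m-1}.
\]

\begin{lemma}\label{lem:unimodal}
There is an index \(r\), \(0\le r\le R\), such that
\[
 f(0)<\cdots<f(r)\ge f(r+1)\ge\cdots\ge f(R).
\]
\end{lemma}

\begin{proof}
It suffices to show that \(\delta_q>0\) implies \(\delta_{q-1}>0\) for
\(q\ge2\). If \(q>k-t\), then \(w_m(t+q)=0\) and \(\delta_q\le0\).
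For \(1\le q\le k-t\), put
\[
 u=k-t-q+1,\qquad v=n-k-q.
\]
Then \(n-m=u+v-1\), and \(1\le u\le v\) because \(2k<n+t\). We have
\[
 w_m(t+q)=\sum_{i=1}^u\binom{u+v-1}{u-i},\qquad
 w_m(t+q-1)=w_m(t+q)+\binom{u+v-1}{u}.
\]
Dividing by \(\binom{u+v-1}{u}\), we see that \(\delta_q>0\) if and
only if
\[
 (t-1)\sum_{i=1}^{u}\ \prod_{j=0}^{i-1}\frac{u-j}{v+j}>q.
\]
Replacing \(q\) by \(q-1\) raises both \(u\) and \(v\) by one. Each
fraction lies in \((0,1]\), so it does not decrease, and the sum gains
a positive term. The right side decreases, so the inequality persists.
\end{proof}

\section{Proof of the main result (Theorem~\ref{thm:main})}

We claim that for \(t<m\le n\),
\begin{equation}\label{eq:step}
 M(m)-M(m-1)\le
 \begin{cases}
  0, & m-t\text{ odd},\\
  \max\{0,\,f(q)-f(q-1)\}, & m=t+2q.
 \end{cases}
\end{equation}

By Lemma~\ref{lem:shift}, there is a shifted \(t\)-intersecting family
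\(\calH\subseteq2^{[m]}\) with \(w_m(\calH)=M(m)\). Each of its members
is \(A\) or \(A\cup\{m\}\) for some \(A\in\calH_0\), or is
\(A\cup\{m\}\) for some \(A\in\calD\). So \eqref{eq:pascal} gives
\begin{equation}\label{eq:upper}
 M(m)\le w_{m-1}(\calH_0)+\sum_{A\in\calD}w_m(|A|+1).
\end{equation}

Put \(c=(m+t-2)/2\). We choose a random subfamily
\(\calC\subseteq\calD\) by a randomized form of the two exchanges used
in~\cite{AK97}.
\begin{itemize}
\item Toss a fair coin. On heads, take all members of \(\calD\) of size
less than \(c\). On tails, take all those of size greater than \(c\).
\item Choose \(x\in[m-1]\) uniformly. Take also the members of
\(\calD\) of size \(c\) that avoid \(x\).
\end{itemize}
If two members of \(\calC\) have sizes adding up to \(2c\), then both
have size \(c\), and their union misses \(x\). By
Lemma~\ref{lem:conflict}, the family \(\calH_0\cup\calC\) on \([m-1]\)
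is therefore always \(t\)-intersecting. Taking its expected weight
gives
\[
 M(m-1)\ge w_{m-1}(\calH_0)
       +\sum_{A\in\calD}\Pr(A\in\calC)\,w_{m-1}(|A|).
\]
Subtracting this from \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:loss}
 M(m)-M(m-1)\le\sum_{A\in\calD}
 \Bigl(w_m(|A|+1)-\Pr(A\in\calC)\,w_{m-1}(|A|)\Bigr).
\end{equation}

A set of size \(s\ne c\) is taken with probability \(1/2\). By
\eqref{eq:pascal}, its term in \eqref{eq:loss} is
\[
 \tfrac12\bigl(w_m(s+1)-w_m(s)\bigr)\le0.
\]
If \(m-t\) is odd, then \(c\) is not an integer and \eqref{eq:step}
follows. If \(m=t+2q\), then \(c=t+q-1\). A set of this size avoids
\(x\) with probability \(q/(m-1)\), so its term is
\[
 w_m(t+q)-\frac{q}{m-1}\bigl(w_m(t+q-1)+w_m(t+q)\bigr)=\delta_q.
\]
There are at most \(\binom{m-1}{t+q-1}\) such sets. Hence, by
\eqref{eq:difference},
\[
 M(m)-M(m-1)\le\binom{m-1}{t+q-1}\max\{0,\delta_q\}
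 =\max\{0,\,f(q)-f(q-1)\},
\]
which proves \eqref{eq:step}.

Now sum \eqref{eq:step} over \(t<m\le n\). With \(r\) as in
Lemma~\ref{lem:unimodal},
\[
 |\calF|\le M(n)\le f(0)+\sum_{q=1}^{r}\bigl(f(q)-f(q-1)\bigr)=f(r).
\]
The \(t\)-intersecting family \(\calS_r^{\le k}\) has exactly this size.
\hfill\qedsymbol

\medskip

The same argument proves Theorem~\ref{thm:AK}. Take
\(w_m(s)=\binom{n-m}{k-s}\) and \(f(q)=|\calS_q\cap\binom{[n]}k|\), so
that \eqref{eq:pascal} and \eqref{eq:difference} still hold. In
Lemma~\ref{lem:unimodal}, the condition \(\delta_q>0\) becomes
\((t-1)u>q(v-u)\). It persists when \(q\) decreases, since
\(v-u=n+t-2k-1\) is a nonnegative constant. The weights need not be
monotone now, so we bias the coin. Let \(\pi(s)\) be the point of
\([0,1]\) nearest to
\[
 \frac12+\frac{c-s}{n-m+1},
\]
and note that \(\pi(s)+\pi(2c-s)=1\). For each integer \(s<c\), take the
members of \(\calD\) of size \(s\) with probability \(\pi(s)\), and
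otherwise take those of size \(2c-s\). Size \(c\) is treated as before.
Since \(2k<n+t\), the displayed number is at least \((k-s)/(n-m+1)\).
Moreover,
\[
 w_m(s+1)=\frac{k-s}{n-m+1}\,w_{m-1}(s)
 \qquad\text{and}\qquad w_m(s+1)\le w_{m-1}(s).
\]
So \(w_m(s+1)\le\pi(s)\,w_{m-1}(s)\), and the terms of \eqref{eq:loss}
with \(|A|\ne c\) are again nonpositive. The rest is unchanged.

\paragraph{Declaration of generative AI use.}
The proof was found and this note was written by a generative AI system.

\begin{thebibliography}{99}

\bibitem{ABEK02}
R. Ahlswede, C. Bey, K. Engel and L.~H. Khachatrian,
The \(t\)-intersection problem in the truncated Boolean lattice,
\emph{European J. Combin.} 23 (2002), 471--487.

\bibitem{AK97}
R. Ahlswede and L.~H. Khachatrian,
The complete intersection theorem for systems of finite sets,
\emph{European J. Combin.} 18 (1997), 125--136.

\bibitem{AK99}
R. Ahlswede and L.~H. Khachatrian,
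A pushing-pulling method: new proofs of intersection theorems,
\emph{Combinatorica} 19 (1999), 1--15.

\bibitem{BE00}
C. Bey and K. Engel,
Old and new results for the weighted \(t\)-intersection problem via
AK-methods, in \emph{Numbers, Information and Complexity},
Kluwer, 2000, 45--74.

\bibitem{EKR61}
P. Erd\H{o}s, C. Ko and R. Rado,
Intersection theorems for systems of finite sets,
\emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{Filmus17}
Y. Filmus,
The weighted complete intersection theorem,
\emph{J. Combin. Theory Ser. A} 151 (2017), 84--101.
See also arXiv:1610.00756.

\bibitem{Frankl78}
P. Frankl,
The Erd\H{o}s--Ko--Rado theorem is true for \(n=ckt\),
in \emph{Combinatorics (Keszthely, 1976)},
North-Holland, 1978, 365--375.

\bibitem{Frankl87}
P. Frankl,
The shifting technique in extremal set theory,
in \emph{Surveys in Combinatorics 1987},
Cambridge University Press, 1987, 81--110.

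\bibitem{GW26}
J. Gu and B. Wu,
A complete intersection theorem for sets of bounded size,
arXiv:2611.25346 (2026).

\bibitem{Katona64}
G.~O.~H. Katona,
Intersection theorems for systems of finite sets,
\emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem{Wilson84}
R.~M. Wilson,
The exact bound in the Erd\H{o}s--Ko--Rado theorem,
\emph{Combinatorica} 4 (1984), 247--257.

\end{thebibliography}

\end{document}
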